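\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\setlist[enumerate,1]{label={(\roman*)},itemsep=1pt}
\setlist[itemize]{itemsep=1pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CS}{2^\omega}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\BWT}{\mathsf{BWT}}
\newcommand{\DJS}{\mathsf{DJ}}
\newcommand{\CN}{\mathsf{C}_{\N}}
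\newcommand{\CLB}[1]{\mathsf{CL}_{\mathsf{B}#1}}
\newcommand{\CLBor}{\mathsf{CL}_{\mathsf{Borel}}}
\newcommand{\ZB}[1]{\mathsf{Zero}_{\mathsf{B}#1}}
\newcommand{\ZBor}{\mathsf{Zero}_{\mathsf{Borel}}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\leW}{\leq_{\mathrm{W}}}
\newcommand{\ltW}{<_{\mathrm{W}}}
\newcommand{\eqW}{\equiv_{\mathrm{W}}}
\newcommand{\rest}{{\upharpoonright}}

\title{The uniform strength of Cousin's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Cousin's lemma, every gauge on the unit interval has a fine tagged partition. We determine, for every Baire class, how hard it is to find such a partition from a code for the gauge. Up to Weihrauch equivalence, this task is:
\begin{enumerate}
\item computable for continuous gauges, and closed choice on $\R$ for Baire 1 gauges;
\item arithmetical transfinite recursion for Baire 2 gauges;
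\item the strictly harder task of finding an infinite descending sequence of Turing jumps, for Baire 3 gauges, for each higher class, and for all Borel gauges.
\end{enumerate}
We also classify the contrapositive of the lemma, and the $\omega$-models that contain partitions for all their genuine gauges. The least Baire class whose genuine gauges force $\ATR_0$ is class 3.
\end{abstract}

\section{Introduction}

The gauge integral differs from Riemann's in one respect: the bound on the mesh of a partition may vary from point to point \cite{Gordon}. Such a variable bound $\delta$ is called a gauge. The definition is meaningful because every gauge has a $\delta$-fine tagged partition, which is Cousin's lemma \cite{Cousin}. The usual proof is by contradiction, and does not tell us where to put the tags.

Barrett \cite{Barrett} measured this nonconstructivity using reverse mathematics. He showed over $\RCA_0$ that the lemma is equivalent to $\WKL_0$ for continuous gauges, implies $\ACA_0$ for Baire 1 gauges, and implies $\ATR_0$ for Baire 2 gauges. Barrett, Downey and Greenberg \cite{BDG} proved the converse for Baire 1 gauges, and derived the lemma for all Borel gauges from $\ATR_0$ and $\Delta^1_2$ induction. So, induction aside, reverse mathematics sees no change after Baire class 2.

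These theorems do not say how hard it is to \emph{find} a partition. Each reversal supposes that some object is missing from a model, and applies the lemma to a function which need only be a gauge from the model's point of view. Also, a proof may invoke an axiom many times. Weihrauch reducibility \cite{BGP} is a finer measure, which asks what can be computed from one application of a theorem to a genuine instance. Under this measure $\ATR_0$ splits into several problems \cite{KMP,Goh,SY}. Among them are $\ATR$, which iterates the jump along a well-order, and Goh's stronger $\ATR_2$, which takes any linear order and returns a jump hierarchy or a descending sequence.

The closest earlier work on genuine gauges is by Normann and Sanders \cite{NS1,NS2}, in higher-type computability. They showed that a hyperarithmetical cover of Cantor space need not have a hyperarithmetical finite subcover. They also showed that any functional which selects finite subcovers can, together with the Turing jump, carry out arithmetical transfinite recursion.

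In this paper we find the exact Weihrauch degree of Cousin's lemma at every level of the Baire hierarchy. We do the same for its contrapositive, which asks for a zero of a nonnegative function that has no fine partition. The highest degree that occurs is that of the following problem $\DJS$: given $p$, find sets $Z_0,Z_1,\ldots$ with $(p\oplus Z_{n+1})'\leq_{\mathrm T}Z_n$ for all $n$, together with the reductions. The other problems below are standard, and are recalled in Section~\ref{sec:prereq}.

\begin{theorem}\label{thm:main}
The two problems have the following Weihrauch degrees. The last column describes the Turing ideals which contain a fine partition for every genuine gauge of the class coded in them.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|l}
Class & Partitions & Zeros & Turing ideals\\ \hline
Continuous & computable & $\WKL$ & all\\
Baire 1 & $\WKL\times\CN$ & $\BWT$ & the models of $\WKL_0$\\
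Baire 2 & $\ATR$ & $\ATR$ & the hyperarithmetically closed ones\\
Baire $\alpha$, $3\leq\alpha<\omega_1$ & $\DJS$ & $\ATR$ & the models of $\ATR_0$\\
Borel & $\DJS$ & $\ATR$ & the models of $\ATR_0$
\end{tabular}
\end{center}
The four degrees for partitions are strictly increasing. Moreover, $\DJS$ is strictly above $\ATR_2$, and is equivalent to the version of $\ATR_2$ for partial orders.
\end{theorem}

The pattern $\WKL_0$, $\ACA_0$, $\ATR_0$ of \cite{Barrett,BDG} reappears in the column for zeros, whose lower bounds adapt the reversals of those papers. For partitions there is one more level. The main work lies in three results: every Baire 2 gauge has a partition hyperarithmetical in its code (Theorem~\ref{thm:basis}); the partitions of a certain Baire 3 gauge compute descending jump sequences (Theorem~\ref{thm:lower3}); and such sequences compute partitions for all Borel gauges (Theorem~\ref{thm:upper}). The last proof can be carried out in $\ATR_0$, without the additional induction used in \cite{BDG}.

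\subsection*{Notational conventions}

\begin{itemize}
\item Subsets of $\N$ are identified with points of $\CS$, and countable objects are coded by such points. Real numbers are given by rapidly converging sequences of rationals.
\item We write $\rho\preceq\sigma$ if the string $\sigma$ extends $\rho$, and $[\sigma]$ for the set of $X\in\CS$ extending $\sigma$. Trees contain the empty string $\varepsilon$.
\item $\Phi_e$ is the $e$th Turing functional, and $\HYP(p)$ is the class of sets hyperarithmetical in $p$. In a reduction, the instance $p$ is always available as an oracle.
\item A $\Pi^0_2$ property of $y$ has the form $\forall m\,\exists s\,R(y,m,s)$ with $R$ computable. A \emph{Skolem function} for $y$ is an $h$ with $\forall m\,R(y,m,h(m))$. The pairs $(y,h)$ are the paths through a computable tree, and any $y$ with the property computes its least Skolem function. This is uniform in parameters.
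\end{itemize}

\section{Gauges and their codes}

We first turn Cousin's lemma into a computational problem. We then move it to Cantor space, where the constructions are simpler.

\subsection{Partitions and codes}

\begin{definition}
A \emph{tagged partition} of $[0,1]$ is a finite sequence
\[0=x_0\leq t_0\leq x_1\leq\cdots\leq t_{k-1}\leq x_k=1\]
with $x_i<x_{i+1}$ for all $i<k$. The $t_i$ are its \emph{tags}. Given $\delta\colon[0,1]\to[0,\infty)$, the partition is \emph{$\delta$-fine} if $x_{i+1}-x_i<\delta(t_i)$ for all $i<k$. We call $\delta$ a \emph{gauge} if it has no zeros.
\end{definition}

As in \cite{BDG}, tags may be endpoints. Passing to another of the usual definitions of fineness only requires rescaling $\delta$.

\begin{definition}
A \emph{Baire 0 code} for a continuous function is a sequence of rational piecewise linear functions, the $n$th of which is uniformly within $2^{-n}$ of it. For $\alpha<\omega_1$, a \emph{Baire $\alpha$ code} is a well-founded tree of rank at most $\alpha$ whose leaves are marked and carry Baire 0 codes. Every other node has a child for each $n\in\N$, and represents the pointwise limit of the functions at its children, which must exist. The code represents the function at its root.

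A \emph{Borel code} for a set is a well-founded tree whose leaves are labelled by basic open or closed sets, and whose other nodes are labelled $\bigcup$ or $\bigcap$. A Borel code for a function $\delta$ consists of Borel codes for the sets $\{x:\delta(x)>q\}$, $q\in\Q$.
\end{definition}

For finite $\alpha$, padding with constant sequences gives the iterated sequences used in \cite{Barrett}. Note that
\[\lim_n\delta_n(x)>q\iff(\exists r\in\Q,\ r>q)\ \exists m\ (\forall n\geq m)\ \ \delta_n(x)\geq r,\]
and that $\geq r$ may be replaced by $>r$. Unfolding this from the root converts any Baire $\alpha$ code effectively into a Borel code. Together with its mirror image, it also shows that for a Baire $n$ code $p$, the relations $\delta(x)>q$ and $\delta(x)<q$ are uniformly $\Sigma^0_{n+1}(p)$.

\begin{definition}
$\CLB{\alpha}$ is the problem: given a Baire $\alpha$ code for a gauge $\delta$, find a $\delta$-fine partition. $\ZB{\alpha}$ is the problem: given a Baire $\alpha$ code for a function $\delta\geq0$ with no $\delta$-fine partition, find a zero of $\delta$. The problems $\CLBor$ and $\ZBor$ use Borel codes instead.
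\end{definition}

\subsection{Passing to Cantor space}

For upper bounds we use the surjection $\pi(X)=\sum_iX(i)2^{-i-1}$. Given $\delta\geq0$ and a binary string $\sigma$, let
\[A_\sigma=\{X\in[\sigma]:\delta(\pi(X))>2^{-|\sigma|}\}\]
be the set of possible tags for $\sigma$. These sets are uniformly $\Sigma^0_{n+1}(p)$ if $p$ is a Baire $n$ code for $\delta$. They have uniformly $p$-computable Borel codes if $p$ is a Borel code.

\begin{lemma}\label{lem:dyadic}\leavevmode
\begin{enumerate}
\item $\delta(\pi(X))>0$ if and only if $X\in A_\sigma$ for some $\sigma$.
\item From a finite set $F$ of strings with $\bigcup_{\sigma\in F}[\sigma]=\CS$, and points $X_\sigma\in A_\sigma$ for $\sigma\in F$, we can compute a $\delta$-fine partition.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $\sigma$ to be a long initial segment of $X$. For (ii), the dyadic intervals $\pi([\sigma])$, for $\preceq$-minimal $\sigma\in F$, form a partition of $[0,1]$. Tag them with the points $\pi(X_\sigma)$.
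\end{proof}

For lower bounds we use the embedding $\psi(X)=\sum_i2X(i)3^{-i-1}$, whose range is the middle-thirds set $C$, as in \cite{Barrett,BDG}.

\begin{definition}
Let $f\colon\CS\to\N\cup\{\infty\}$. An \emph{$f$-cover} is a finite list of pairs $(X_i,N_i)\in\CS\times\N$ such that $N_i\geq f(X_i)$ and $\bigcup_i[X_i\rest N_i]=\CS$. The $X_i$ are again called tags. A family of functions $f=f_p$ has \emph{class $n$} if one algorithm decides the relation $f_p(X)\leq N$ from the oracle $(p\oplus X)^{(n)}$.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $f=f_p$ have class $n\geq1$. From $p$ we can compute a Baire $n$ code for a function $\delta\geq0$ such that:
\begin{enumerate}
\item the zeros of $\delta$ are the points $\psi(X)$ with $f(X)=\infty$;
\item every $\delta$-fine partition uniformly computes an $f$-cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta(\psi(X))=3^{-f(X)-1}$, where $3^{-\infty}=0$, and $\delta(x)=d(x,C)$ for $x\notin C$. Then (i) holds.

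To obtain a code, let $Y=(p\oplus X)^{(n-1)}$. Run the given algorithm for $s$ steps, using the stage $s$ approximation to $Y'$ as oracle. Let $g_1(s)$ be the least $N<s$ for which it answers $f(X)\leq N$, or $s$ if there is none. Then $g_1$ is uniformly computable from $Y$, and $g_1(s)\to f(X)$ in $\N\cup\{\infty\}$. After $n-1$ further uses of the limit lemma, we have a total computable functional $g$ with
\[f(X)=\lim_{s_1}\cdots\lim_{s_n}g(p,X,\bar s).\]
For fixed $\bar s$, the function $\psi(X)\mapsto3^{-g(p,X,\bar s)-1}$ is locally constant on $C$. Interpolating linearly across the gaps of $C$ extends it to a rational piecewise linear function $u_{\bar s}$, which we can compute by compactness. Interpolation commutes with pointwise limits. So all the limits in
\[\delta(x)=\lim_{s_1}\cdots\lim_{s_n}\Big(d(x,C)+\max\{0,\,1-s_1d(x,C)\}\cdot u_{\bar s}(x)\Big)\]
exist, and this is the required code.

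For (ii), consider an interval of a $\delta$-fine partition, with length $\ell$ and tag $t$. Either $t\in C$, or $d(t,C)>\ell$ and the interval misses $C$. We can therefore decide which case holds, and discard the intervals of the second kind. If $t=\psi(X)$, compute $X$ and an integer $N$ with $3^{-N-2}<\ell<3^{-N}$. Since $\ell<3^{-f(X)-1}$, we have $N\geq f(X)$. If $\tilde X\notin[X\rest N]$, then $|\psi(\tilde X)-t|\geq3^{-N}$, so $\psi(\tilde X)$ is outside the interval. The remaining intervals cover $C$, so the pairs $(X,N)$ form an $f$-cover.
\end{proof}

A reduction cannot take jumps of the tags. The following device lets it recognise useful tags nevertheless.

\begin{definition}
Let $Q(X)$ be a $\Pi^0_2(p)$ property $\forall m\,\exists s\,R(p,X,m,s)$. A number $N$ \emph{tests $Q$ at $X$} if either $Q(X)$ holds, or there is $m\leq N$ with $\forall s\,\lnot R(p,X,m,s)$.
\end{definition}

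All large $N$ test $Q$ at $X$, and $(p\oplus X)''$ decides which ones do. If we know that $N$ tests $Q$ at $X$, then $Q(X)$ is equivalent to the $\Sigma^0_1$ statement $(\forall m\leq N)\,\exists s\,R(p,X,m,s)$.

\section{Logical prerequisites}\label{sec:prereq}

\subsection{Weihrauch reducibility}

A \emph{problem} assigns a nonempty set of solutions to each of its instances. We write $\mathsf P\leW\mathsf Q$ if there are Turing functionals $\Phi,\Psi$ such that, for every instance $p$ of $\mathsf P$, $\Phi(p)$ is an instance of $\mathsf Q$, and $\Psi(p\oplus y)$ solves $p$ whenever $y$ solves $\Phi(p)$. The product $\mathsf P\times\mathsf Q$ asks us to solve one instance of each problem. Converting codes gives
\begin{equation}\label{eq:nested}
\CLB{\alpha}\leW\CLB{\beta}\leW\CLBor\qquad(\alpha\leq\beta<\omega_1),
\end{equation}
and likewise for zeros.

Let $(P,<)$ be a partial order with $P\subseteq\N$. For a family of sets $H=(H_a)_{a\in P}$, write $H_{<a}=\{\langle b,m\rangle:b<a,\ m\in H_b\}$. We call $H$ a \emph{jump hierarchy over $p$} if $H_a=(p\oplus H_{<a})'$ for all $a\in P$. Our benchmark problems are the following.
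\begin{itemize}
\item $\WKL$: find a path through a given infinite binary tree.
\item $\CN$: find an element of a nonempty set $A\subseteq\N$, given an enumeration of its complement. The product $\WKL\times\CN$ is equivalent to closed choice on $\R$ \cite{BBP}.
\item $\BWT$: find a cluster point of a sequence in $[0,1]$. This is equivalent to finding a path through an infinite binary tree which is given as a pointwise limit \cite{BGM}.
\item $\ATR$: given $p$, coding a well-order and an arbitrary parameter, find the jump hierarchy over $p$ along the order \cite{KMP,Goh}.
\item $\ATR_2$: given $p$, coding a linear order and a parameter, find either an infinite descending sequence or a jump hierarchy over $p$, and say which \cite{Goh}. We write $\ATR_2^{\mathrm{po}}$ for the same problem with partial orders.
\end{itemize}

\subsection{Hyperarithmetical sets}

We use three known facts. For the first two see \cite[\S\S4B, 4D]{Mosch}, and for the third see \cite[\S3]{KMP} and \cite{Goh}.
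\begin{enumerate}[label=(H\arabic*)]
\item There are a $\Pi^1_1$ set $E\subseteq\CS\times\N$ and points $y_{p,e}\in\CS$, for $(p,e)\in E$, such that $\HYP(p)=\{y_{p,e}:(p,e)\in E\}$ and the relation ``$(p,e)\in E$ and $y_{p,e}(n)=i$'' is $\Pi^1_1$. The $\Pi^1_1$ relations are closed under the quantifier $\exists y\in\HYP(p)$.
\item Every $\Pi^1_1$ relation can be uniformised in a number variable by a $\Pi^1_1$ relation. In particular, if $R\subseteq\N^2$ is $\Pi^1_1(p)$ and $\forall n\,\exists s\,R(n,s)$, then $\forall n\,R(n,h(n))$ for some $h\in\HYP(p)$.
\item $\ATR$ is Weihrauch equivalent to $\Delta^1_1$ comprehension: given $\Pi^1_1$ definitions, with a real parameter, of a subset of $\N$ and of its complement, find the set.
\end{enumerate}

\begin{lemma}\label{lem:select}
Suppose every instance $p$ of $\mathsf P$ has a solution in $\HYP(p)$. Suppose also that some $\Pi^1_1$ relation $R(p,y)$ expresses ``$y$ solves $p$'' whenever $p$ is an instance. Then $\mathsf P\leW\ATR$.
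\end{lemma}

\begin{proof}
The relation ``$(p,e)\in E$ and $R(p,y_{p,e})$'' is $\Pi^1_1$, since its second part says that every $y$ either satisfies $R(p,y)$ or differs from $y_{p,e}$. Uniformise it by a partial function $e(p)$ with $\Pi^1_1$ graph. This function is defined on all instances, and the relation $y_{p,e(p)}(n)=i$ is $\Pi^1_1$. Now apply (H3).
\end{proof}

Membership in a coded Borel set has uniform $\Sigma^1_1$ and $\Pi^1_1$ definitions. Hence all our problems about partitions and zeros satisfy the second hypothesis of the lemma.

\section{Descending jump sequences}

\begin{definition}
A \emph{descending jump sequence over $p$} is a sequence $(Z_n,e_n)_{n\in\N}$ such that $\Phi_{e_n}(Z_n)=(p\oplus Z_{n+1})'$ for all $n$. The problem $\DJS$ asks for such a sequence, given any $p$.
\end{definition}

Harrison \cite{Harrison} showed that these sequences exist. By the relativised form of a theorem of Enderton and Putnam \cite{EP}, none lies in $\HYP(p)$; see also \cite{Steel}. In this section we show how to use them, how to produce them, and where $\DJS$ lies relative to $\ATR_2$.

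\subsection{Recursion along arbitrary orders}

The next proof is modelled on the argument of Enderton and Putnam. One step of a recursion costs a fixed number of jumps, and we pay for it by moving up the sequence.

\begin{lemma}\label{lem:recursion}
Fix an arithmetical operator $\Theta$. Given $p$, a $p$-computable partial order $(P,<)$, and a descending jump sequence over $p$, we can uniformly compute one of the following, and say which:
\begin{enumerate}
\item an infinite descending sequence in $P$;
\item a family $G$ with $G_a=\Theta(p,a,G_{<a})$ for all $a\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a constant, and let $\M_n$ be the class of sets computable from $p\oplus Z_{cn}$, so that $\M_0\supseteq\M_1\supseteq\cdots$. Quantifiers over $\M_{n+1}$ are number quantifiers relative to $p\oplus Z_{c(n+1)}$. Thus the sets defined below by quantifying over $\M_{n+1}$ are arithmetical in this oracle, at a level depending only on $\Theta$. Choose $c$ above that level. Since $Z_{cn}$ computes $(p\oplus Z_{c(n+1)})^{(c)}$, those sets belong to $\M_n$, and we can compute indices for them.

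A \emph{solution at $a$} is a family satisfying the recursion on $\{b:b\leq a\}$. First ask whether two such solutions in $\M_1$ disagree at a point of their common domain. If so, find them. Below each point of disagreement there is another, and we can enumerate these points. This gives (i).

Otherwise, for $n\geq1$, let $R_n$ be the set of $a$ such that $\M_n$ contains a solution at $a$. This set is downward closed, and the union $G^n$ of the solutions in $\M_n$ satisfies the recursion on it. If $R_1=P$, output $G^1$.

Suppose every $b<a$ lies in $R_{n+1}$. Then $G^{n+1}_{<a}$, together with the column $\Theta(p,a,G^{n+1}_{<a})$, is a solution at $a$ belonging to $\M_n$. Hence below each $a\notin R_n$ there is some $b\notin R_{n+1}$. So if $R_1\neq P$, we can search for $a_1>a_2>\cdots$ with $a_n\notin R_n$, which gives (i).
\end{proof}

\subsection{A self-referential tree}

We next need a uniform form of the pseudo-hierarchy argument \cite[\S V.4]{Simpson}. Recall that $\rho$ is below $\tau$ in the \emph{Kleene--Brouwer order} if $\rho$ properly extends $\tau$ or branches off to the left of $\tau$.

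\begin{lemma}\label{lem:diagonal}
There is a tree $D\subseteq\N^{<\omega}$, uniformly computable in $p$, with the following property. If $L$ is its Kleene--Brouwer order, then each of the following uniformly computes a descending jump sequence over $p$:
\begin{enumerate}
\item a path through $D$;
\item a jump hierarchy over $p$ along $L$;
\item an initial segment $I\neq L$ of $L$ such that $L\setminus I$ has no least element.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the statement ``$\Phi_e(p)$ is the characteristic function of a tree, and $H$ is a jump hierarchy over $p$ along its Kleene--Brouwer order''. It is $\Pi^0_2$ in $(p,e,H)$. Let $D_e$ be the tree whose paths are the pairs consisting of such an $H$ and a Skolem function. This tree is computable uniformly in $p$ and $e$, whether or not $\Phi_e(p)$ is total. By the recursion theorem, there is $e$ such that $\Phi_e(p)$ is the characteristic function of $D_e$ for every $p$. Let $D=D_e$.

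(i) A path $g$ computes a jump hierarchy $H$ along $L$. The nodes $g\rest n$ descend in $L$, so we may take $Z_n=H_{g\rest n}$, with reductions computed from $g$.

(ii) A hierarchy computes its least Skolem function, and hence a path.

(iii) We compute a path, keeping the current node $\tau$ outside $I$ and all nodes that branch off to its left inside $I$. The root is the largest element of $L$, so it has these properties. Given $\tau$, there is $\rho<_L\tau$ outside $I$, and $\rho$ must extend $\tau$. The child of $\tau$ that $\rho$ extends is then outside $I$ too. The leftmost child of $\tau$ outside $I$ again has both properties.
\end{proof}

\subsection{$\DJS$ is strictly above $\ATR_2$}

\begin{proposition}\label{prop:atr2}
$\ATR_2\ltW\DJS\eqW\ATR_2^{\mathrm{po}}$. However, every $p$ computes an instance of $\ATR_2$ such that $(p\oplus y)'$ computes a descending jump sequence over $p$ for each solution $y$.
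\end{proposition}

\begin{proof}
Lemma~\ref{lem:recursion} gives $\ATR_2\leW\ATR_2^{\mathrm{po}}\leW\DJS$. Parts (i) and (ii) of Lemma~\ref{lem:diagonal} hold, with the same proof, if the Kleene--Brouwer order is replaced by the partial order in which proper extensions are smaller. A descending sequence in that order computes a path, so $\DJS\leW\ATR_2^{\mathrm{po}}$. For the last assertion use the order $L$ of Lemma~\ref{lem:diagonal}; a descending sequence in $L$ converges coordinatewise to a path through $D$.

For strictness we use an argument of Goh, Pauly and Valenti \cite{GPV}. Suppose a reduction of $\DJS$ to $\ATR_2$ sends $p$ to the order $L_p$. A hierarchy along a well-order is hyperarithmetical in the instance, so $L_p$ is ill-founded for every $p$, by the Enderton--Putnam theorem. A descending jump sequence over $p$ uniformly computes $p''$. Thus some functional decides whether the set $p$ is infinite, from $p$ and any infinite descending sequence in $L_p$.

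Enumerate the nonempty finite descending sequences on which this functional gives an answer. At each stage, guess the answer given by a sequence whose last entry is $L_p$-largest so far. Eventually that entry lies in the ill-founded part of $L_p$. From then on the chosen sequence extends to an infinite one, so the guess is right. This makes ``$p$ is infinite'' a $\Delta^0_2$ property of $p$, which it is not.
\end{proof}

\section{Cousin's lemma for continuous and Baire 1 functions}

\subsection{$\CLB{0}$ is computable}

\begin{proposition}\label{prop:zero}
A fine partition for a continuous gauge can be computed from its code.
\end{proposition}

\begin{proof}
Search for $k$ such that $\delta(j2^{-k})>2^{-k}$ for all $j<2^k$. There is one, since $\delta$ has a positive minimum. Tag the dyadic intervals of length $2^{-k}$ at their left endpoints.
\end{proof}

\subsection{$\CLB{1}$ is equivalent to $\WKL\times\CN$}

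At the next level, the two parts of a partition do separate jobs. The lengths of the intervals solve $\CN$, and the tags solve $\WKL$.

\begin{theorem}\label{thm:one}
$\CLB{1}\eqW\WKL\times\CN$.
\end{theorem}

\begin{proof}
Let $p$ be a Baire 1 code for a gauge. Write $A_\sigma=\bigcup_m[T_{\sigma,m}]$, where $[T_{\sigma,m}]$ is the set of paths through a uniformly $p$-computable binary tree. Consider the finite lists of pairs $(\sigma_i,m_i)$ such that the $[\sigma_i]$ cover $\CS$ and all $T_{\sigma_i,m_i}$ are infinite. They form a $\Pi^0_1(p)$ set, which is nonempty by compactness, so $\CN$ selects one. Meanwhile, effectively enlarge every $T_{\sigma,m}$ to an infinite tree, without changing those that are already infinite. By interleaving, one instance of $\WKL$ gives a path through each. Now apply Lemma~\ref{lem:dyadic}.

Conversely, suppose we are given an infinite binary tree $T$, and an enumeration of the complement of a nonempty set $A$. Let $b$ be the first stage by which all numbers below $\min A$ have been enumerated. Let $f(X)=b$ if $X\in[T]$. Otherwise, let $f(X)$ be the least $N\geq b$ with $X\rest N\notin T$. Then $f$ is finite and has class 1, so by Lemma~\ref{lem:transfer}, $\CLB{1}$ provides an $f$-cover $(X_i,N_i)$. The least number not enumerated by stage $N_0$ is $\min A$. Since $[T]\neq\varnothing$, we can find $i$ with $X_i\rest N_i\in T$, and then $X_i\in[T]$.
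\end{proof}

\section{Cousin's lemma for Baire 2 functions}

\subsection{$\ATR$ reduces to $\CLB{2}$}\label{sec:wrong}

Let $L$ be a $p$-computable linear order on a subset of $\N$. We read each $X\in\CS$ as an attempt at a jump hierarchy, by putting
\[H^X_a=\{m:X(\langle a,m+1\rangle)=1\}\qquad(a\in L).\]
The numbers $\langle a,m+1\rangle$ are the \emph{entries} of $a$. We call $a$ \emph{wrong in $X$} if $H^X_a\neq(p\oplus H^X_{<a})'$; this is a $\Sigma^0_2$ condition. If the two sets differ at $m$, the entry $\langle a,m+1\rangle$ is an \emph{error}.

Bounding an error in the first wrong column is the idea behind the reversals in \cite{Barrett,BDG} and the construction in \cite{NS2}. We add a test, so that the correct tag can be recognised.

\begin{proposition}\label{prop:lower2}
$\ATR\leW\CLB{2}$.
\end{proposition}

\begin{proof}
Let $L$ be the given well-order. Let $f(X)$ be the least $N$ such that:
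\begin{enumerate}
\item $N$ tests ``no element is wrong'' at $X$;
\item if $X$ has an $L$-least wrong element, then that element has an error below $N$.
\end{enumerate}
Since $L$ is a well-order, the hypothesis of (ii) just says that some element is wrong. So $(p\oplus X)''$ decides it, and also decides whether a given $a$ is the least wrong element. Thus $f$ is finite and has class 2, and $\CLB{2}$ provides an $f$-cover.

Let $Y$ be such that $H^Y$ is the jump hierarchy, and let $Y\in[X_j\rest N_j]$. If $X_j$ had a least wrong element $a$, then $H^{X_j}_{<a}=H^Y_{<a}$ by transfinite induction. Every error of $a$ would then be a place where $X_j$ and $Y$ differ, contrary to (ii). Hence some tag has no wrong element. By (i), we can search for such a tag, and output its hierarchy.
\end{proof}

\subsection{Baire 2 gauges have hyperarithmetical partitions}

For a Baire 2 gauge, a nonempty set $A_\sigma$ may have no hyperarithmetical element. We show that such strings $\sigma$ are never needed. If hyperarithmetical tags left a compact set uncovered, we would shrink it until it fitted inside one $\Pi^0_2$ piece of some $A_\sigma$. Compactness would then produce a hyperarithmetical point in that piece. The shrinking adapts the hyperimmune-free basis theorem of Jockusch and Soare \cite{JS} to closed $\Sigma^1_1$ sets.

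\begin{theorem}\label{thm:basis}
If $p$ is a Baire 2 code for a gauge $\delta$, then $\HYP(p)$ contains a $\delta$-fine partition.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of $\sigma$ such that $A_\sigma$ meets $\HYP(p)$. It is $\Pi^1_1(p)$ by (H1). By compactness and Lemma~\ref{lem:dyadic}, it suffices to show that
\[K_0=\CS\setminus\bigcup_{\sigma\in\Gamma}[\sigma]\]
is empty. Suppose not.

The sets $A_\sigma$ are $\Sigma^0_3(p)$ and cover $\CS$. So $\CS$ is the union of $\Pi^0_2(p)$ sets $B_0,B_1,\ldots$, each contained in some $A_\sigma$. Write $B_i=\bigcap_nU_{i,n}$, with the $U_{i,n}$ uniformly $\Sigma^0_1(p)$. As long as $K_i\not\subseteq B_i$, choose $n$ such that $K_{i+1}=K_i\setminus U_{i,n}$ is nonempty. If this went on forever, the compact sets $K_i$ would have a common point, lying in no $B_i$. So we reach an $i$ with $\varnothing\neq K_i\subseteq B_i$.

The complement of $K_i$ is $\bigcup_{\sigma\in\Gamma^*}[\sigma]$, where $\Gamma^*$ is the union of $\Gamma$ and finitely many $p$-c.e.\ sets. Thus $\Gamma^*$ is $\Pi^1_1(p)$. Let $U_{i,n}[s]$ be the clopen part of $U_{i,n}$ enumerated by stage $s$. By compactness, $K_i\subseteq U_{i,n}[s]$ holds exactly when finitely many cylinders from $\Gamma^*$ cover the complement of $U_{i,n}[s]$. This is a $\Pi^1_1(p)$ relation of $n$ and $s$. For each $n$ it holds for some $s$, again by compactness. So (H2) gives $h\in\HYP(p)$ with
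\[K_i\ \subseteq\ \bigcap_nU_{i,n}[h(n)]\ \subseteq\ B_i.\]
The middle set is a nonempty $\Pi^0_1(p\oplus h)$ class, and its leftmost point is computable from $(p\oplus h)'$. Hence $B_i$ meets $\HYP(p)$. Choose $\sigma$ with $B_i\subseteq A_\sigma$. Then $\sigma\in\Gamma$, and yet $\varnothing\neq K_i\subseteq K_0\cap[\sigma]$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:two}
$\CLB{2}\eqW\ATR$.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:lower2}, Theorem~\ref{thm:basis} and Lemma~\ref{lem:select}.
\end{proof}

\section{Cousin's lemma for Baire 3 and Borel functions}

\subsection{$\DJS$ reduces to $\CLB{3}$}

With a third jump, a gauge can ask whether $X$ has a least wrong element even when $L$ is ill-founded. We apply this to the order of Lemma~\ref{lem:diagonal}.

The difficulty is to read an answer from the cover without taking jumps, and without ever retracting part of the output. To this end, each point will declare an initial segment on which it claims to be a hierarchy, and we test these claims. We then take the longest true claim among the tags and extend it by one step. The tag covering this extension must disagree with the hierarchy somewhere, although it agrees on the bits fixed by its cylinder. Such a hidden disagreement can be found by a search, and it guarantees that there is no first disagreement.

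\begin{theorem}\label{thm:lower3}
$\DJS\leW\CLB{3}$.
\end{theorem}

\begin{proof}
Given $p$, let $L$ be the order of Lemma~\ref{lem:diagonal}, with its nodes coded by numbers. We keep the terminology of Section~\ref{sec:wrong}. Call $\langle a,0\rangle$ the \emph{flag} of $a$, and put
\[I^X=\{a\in L:X(\langle a,0\rangle)=1\}.\]
Say that $X$ is \emph{sound} if $I^X$ is an initial segment of $L$ containing no wrong element. Say that $X$ is \emph{complete} if it is sound and $L\setminus I^X$ has no least element; this includes the case $I^X=L$. Both properties are $\Pi^0_2(p)$.

Let $f(X)$ be the least $N$ satisfying the following conditions.
\begin{enumerate}[label=(F\arabic*)]
\item $N$ tests soundness and completeness at $X$.
\item If $X$ has an $L$-least wrong element, then that element has an error below $N$.
\item If $I^X$ is not an initial segment, there are $b<_La$ with $b\notin I^X$ and $a\in I^X$, whose flags are below $N$.
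\item If $I^X$ contains a wrong element, it contains one whose flag is below $N$.
\item If $L\setminus I^X$ has a least element, its flag is below $N$.
\end{enumerate}
Each condition holds for some $N$, and persists when $N$ increases. Each is a Boolean combination of $\Sigma^0_3$ statements about $p\oplus X$. So $f$ is finite and has class 3. By Lemma~\ref{lem:transfer}, $\CLB{3}$ provides an $f$-cover $(X_i,N_i)$. We abbreviate $I^{X_i}$ and $H^{X_i}$ to $I^i$ and $H^i$.

A \emph{hidden disagreement} is a triple $(i,j,c)$ such that:
\begin{itemize}
\item $X_i$ is sound, $c\in I^i$, and $H^i_c\neq H^j_c$;
\item $X_i$ and $X_j$ agree on every entry below $N_j$ of every $a\leq_Lc$.
\end{itemize}
By (F1), we can enumerate the complete tags and the hidden disagreements from the cover.

\begin{claim}\label{clm:exists}
There is a complete tag or a hidden disagreement.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:exists}]
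Suppose no tag is complete. We define a sound point $Y$. If no tag is sound, let $I^Y=\varnothing$. Otherwise, choose a sound tag $X_i$ with $I^i$ as large as possible, and let $a$ be the least element of $L\setminus I^i$. Choose $Y$ with
\[I^Y=I^i\cup\{a\},\qquad H^Y_{<a}=H^i_{<a},\qquad H^Y_a=(p\oplus H^i_{<a})'.\]
In either case, let $j$ be such that $Y\in[X_j\rest N_j]$.

If $X_j$ were sound, the least element of $L\setminus I^j$ would be at most $a$, and so would lie in $I^Y$. This contradicts (F5), so $X_j$ is not sound. By (F3), $I^j$ is an initial segment, because $I^Y$ is one. Hence $I^j$ contains an element $b$ that is wrong in $X_j$, and by (F4) we may take $b\in I^Y$. In particular $I^Y\neq\varnothing$, so $i$ and $a$ are defined, and $b\leq_La$.

Suppose $H^j_{<a}=H^i_{<a}$. Then nothing below $a$ is wrong in $X_j$, so $b=a$ is its least wrong element. Also $(p\oplus H^j_{<a})'=H^Y_a$. By (F2), $X_j$ and $Y$ differ below $N_j$, which is impossible.

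Therefore $H^j_c\neq H^i_c$ for some $c<_La$, and $c\in I^i$. Below $N_j$, the point $X_j$ agrees with $Y$, and $Y$ agrees with $X_i$ on all entries of elements $\leq_Lc$. So $(i,j,c)$ is a hidden disagreement.
\end{proof}

\begin{claim}\label{clm:descend}
If $(i,j,c)$ is a hidden disagreement, then $\Delta=\{a\leq_Lc:H^i_a\neq H^j_a\}$ has no least element.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:descend}]
Suppose $a$ is least in $\Delta$. Then $H^j_{<a}=H^i_{<a}$, and no element $\leq_La$ is wrong in $X_i$. So $a$ is the least wrong element of $X_j$, and $(p\oplus H^j_{<a})'=H^i_a$. By (F2), $X_i$ and $X_j$ differ on an entry of $a$ below $N_j$. This contradicts the definition of a hidden disagreement.
\end{proof}

We now search until we find a complete tag or a hidden disagreement. If we find a complete tag $X_i$, check whether the largest element $\varepsilon$ of $L$ belongs to $I^i$. If it does, $H^i$ is a jump hierarchy along $L$, and we use Lemma~\ref{lem:diagonal}(ii). If not, we use Lemma~\ref{lem:diagonal}(iii).

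If we find a hidden disagreement $(i,j,c)$, we can enumerate $\Delta$. By Claim~\ref{clm:descend}, this yields a sequence $c=a_0>_La_1>_L\cdots$ inside $I^i$. Since $X_i$ is sound, the sets $Z_n=H^i_{a_n}$ form a descending jump sequence over $p$, with reductions computed from the $a_n$.
\end{proof}

\subsection{$\CLBor$ reduces to $\DJS$}

For the upper bound, we form a tree $T_k$ of attempts to cover all strings of length $k$ at once. A path through any $T_k$ gives a partition. If Lemma~\ref{lem:recursion} does not supply a path directly, it lets us run a stage comparison argument as though every $T_k$ were well-founded. This selects a string of length $k$ that is hardest to cover: from a way of covering it, we can compute a way of covering all the others. The selected strings have a cluster point, and the gauge is positive there, so one of them can be covered.

\begin{theorem}\label{thm:upper}
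$\CLBor\leW\DJS$.
\end{theorem}

\begin{proof}
Let $p$ be a Borel code for a gauge $\delta$, and suppose we have a descending jump sequence over $p$. Join the Borel codes of the sets $A_\sigma$ into one $p$-computable well-founded tree $W$, with clopen sets at its leaves. Let $w_\sigma$ be the node representing $A_\sigma$. For $X\in\CS$, the \emph{evaluation map} $v_X\colon W\to\{0,1\}$ is the unique labelling which records membership of $X$ at the leaves and respects unions and intersections. The relation $v=v_X$ is $\Pi^0_2(p)$.

Let $S_\sigma$ be the $p$-computable tree whose paths consist of a string $\rho\preceq\sigma$, a point $X$, the map $v_X$ and a Skolem function, subject to $v_X(w_\rho)=1$. Then, uniformly:
\begin{enumerate}[label=(S\arabic*)]
\item a path through $S_\sigma$ computes some $\rho\preceq\sigma$ and some $X\in A_\rho$;
\item if $\rho\preceq\sigma$ and $X\in A_\rho$, then $(\rho,X,v_X)$ computes a path through $S_\sigma$.
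\end{enumerate}
Let $T_k$ be the product of the trees $S_\sigma$ with $|\sigma|=k$. Its nodes are the tuples $u=(u_\sigma)_{|\sigma|=k}$, where the $u_\sigma\in S_\sigma$ have a common length. Write $r_k$ for its root. By (S1) and Lemma~\ref{lem:dyadic}, it suffices to compute a path through some $T_k$.

Define a partial order $P$ in three layers. At the bottom is the disjoint union of the $T_k$. Above all of these is a single point $*$, and above $*$ is a copy of $W$. Within each tree, proper extensions are smaller. We describe an arithmetical recursion along $P$.

For $u\in T_k$, let $G_u$ be the set of pairs $(\sigma,s)$, with $|\sigma|=k$ and $s\in S_\sigma$, such that
\begin{equation}\label{eq:sim}
\text{for every child $s'$ of $s$, there is a child $u'$ of $u$ with $(\sigma,s')\in G_{u'}$.}
\end{equation}
Call $u\in T_k$ \emph{bad} if $(\sigma,u_\sigma)\notin G_u$ for all $\sigma$ of length $k$.

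\begin{claim}\label{clm:bad}
If $G$ satisfies this recursion on $T_k$, then every bad node has a bad child.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:bad}]
Let $u$ be bad. For each $\sigma$, the failure of \eqref{eq:sim} gives a child $s'_\sigma$ of $u_\sigma$ such that $(\sigma,s'_\sigma)\notin G_{u'}$ for every child $u'$ of $u$. The tuple $(s'_\sigma)_{|\sigma|=k}$ is itself a child of $u$, so it is bad.
\end{proof}

The set $G_*$ records which of two cases holds, together with some data.
\begin{description}
\item[Case 1:] some $r_k$ is bad. For the least such $k$, let $G_*$ code the sequence that starts at $r_k$ and always moves to the least bad child.
\item[Case 2:] no $r_k$ is bad. For each $k$, let $\sigma_k$ be the first string of length $k$ with $(\sigma_k,\varepsilon)\in G_{r_k}$. Let $G_*$ code the sequence $(\sigma_k)$ and its leftmost cluster point $Y\in\CS$. Thus every initial segment of $Y$ is extended by infinitely many $\sigma_k$.
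\end{description}
Finally, on $W$ the recursion follows the rules for the evaluation map of $Y$ in Case 2, and assigns the empty set in Case 1. All these clauses are given by one arithmetical operator, so Lemma~\ref{lem:recursion} applies.

Suppose the lemma returns a descending sequence in $P$. Since $W$ is well-founded, the sequence eventually enters some $T_k$. It then stays there, and gives a path through $T_k$.

Suppose instead that it returns $G$. In Case 1, $G_*$ codes a path, by Claim~\ref{clm:bad}. In Case 2, we have both $Y$ and $v_Y$. Since $\delta$ is a gauge, we can search for $\rho$ with $v_Y(w_\rho)=1$, that is, with $Y\in A_\rho$. Then $\rho$ is an initial segment of $Y$, so we can find $k$ with $\rho\preceq\sigma_k$. By (S2), we compute the successive nodes $\varepsilon=s_0,s_1,\ldots$ of a path through $S_{\sigma_k}$.

Put $u^0=r_k$, so that $(\sigma_k,s_0)\in G_{u^0}$. Given $u^n$ with $(\sigma_k,s_n)\in G_{u^n}$, condition \eqref{eq:sim} lets us search for a child $u^{n+1}$ of $u^n$ with $(\sigma_k,s_{n+1})\in G_{u^{n+1}}$. These nodes form a path through $T_k$.
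\end{proof}

\begin{corollary}\label{cor:three}
$\CLB{\alpha}\eqW\CLBor\eqW\DJS$ whenever $3\leq\alpha<\omega_1$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:lower3} and~\ref{thm:upper} with \eqref{eq:nested}.
\end{proof}

\section{The contrapositive of Cousin's lemma}

We now start from a function with no fine partition, and look for a zero. For the first two lower bounds, we use a sum of spikes as in \cite{Barrett}.

\begin{theorem}\label{thm:zeros}\leavevmode
\begin{enumerate}
\item $\ZB{0}\eqW\WKL$.
\item $\ZB{1}\eqW\BWT$.
\item $\ZB{\alpha}\eqW\ZBor\eqW\ATR$ whenever $2\leq\alpha<\omega_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the upper bounds. Let $p$ code a function $\delta\geq0$ with no fine partition. If $p$ is a Baire 0 code, the zeros of $\delta\circ\pi$ form a nonempty $\Pi^0_1(p)$ class, and $\WKL$ finds one. In general, let
\[T=\{\sigma:A_\rho=\varnothing\text{ for all }\rho\preceq\sigma\}.\]
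By Lemma~\ref{lem:dyadic}, $T$ has nodes of every length, and $\pi(Y)$ is a zero for every $Y\in[T]$. If $p$ is a Baire 1 code, then ``$A_\rho\neq\varnothing$'' is $\Sigma^0_2(p)$ by compactness. So $[T]$ is uniformly a $\Pi^0_1(p')$ class, and $\BWT$ finds a member. If $p$ is a Borel code, then $T$ is $\Pi^1_1(p)$. By (H2), some sequence in $\HYP(p)$ picks a node of $T$ of each length. Its leftmost cluster point is a path in $\HYP(p)$, and Lemma~\ref{lem:select} applies.

For the lower bounds, list the binary strings as $\tau_0,\tau_1,\ldots$. Choose rational open intervals $V_n\subseteq(-1,2)$ with $V_n\cap C=\psi([\tau_n])$. For any set $T$ of binary strings, put
\[\delta_T(x)=\tfrac12d(x,C)+\sum_{\tau_n\notin T}2^{-n-2}\,d(x,\R\setminus V_n).\]
This has a Baire 0 code computable from $T$. If $T$ is an infinite tree, the zero set of $\delta_T$ is $K=\psi([T])$, and $\delta_T(x)\leq d(x,K)$. So no interval of a $\delta_T$-fine partition could meet $K$, and there is no such partition. This proves (i). If $T_s\to T$ pointwise, then $\delta_{T_s}\to\delta_T$, which gives a Baire 1 code and proves (ii).

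For (iii), take the function $f$ of Proposition~\ref{prop:lower2}, but set $f(X)=\infty$ when no element is wrong in $X$. It still has class 2, and that proof shows that there is no $f$-cover. Lemma~\ref{lem:transfer} now gives an instance of $\ZB{2}$, each of whose solutions computes the jump hierarchy.
\end{proof}

\begin{remark}
It was necessary to use more than one tag in Theorem~\ref{thm:lower3}. Let $p$ code a Borel gauge $\delta$. Let $B$ be the set of $x\in[0,1]$ having a binary expansion which, joined with $p$, computes a descending jump sequence over $p$. This set is arithmetical in $p$ and misses $\HYP(p)$. Changing $\delta$ to $0$ on $B$ gives a function with no zero in $\HYP(p)$. By the proof above, that function has a fine partition. So $\delta$ has a fine partition with no tag in $B$.
\end{remark}

\section{Consequences for second-order arithmetic}

\subsection{Genuine gauges in $\omega$-models}

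A Turing ideal $\M$ is the same thing as an $\omega$-model of $\RCA_0$. We say that $\M$ is \emph{closed under} a problem if every instance in $\M$ has a solution in $\M$. Here instances are judged in the real world. Thus closure under $\CLB{\alpha}$ says nothing about functions which $\M$ mistakes for gauges.

\begin{theorem}\label{thm:ideals}
Let $\M$ be a Turing ideal.
\begin{enumerate}
\item $\M$ is closed under $\CLB{0}$.
\item $\M$ is closed under $\CLB{1}$ if and only if $\M\models\WKL_0$.
\item $\M$ is closed under $\CLB{2}$ if and only if $\HYP(p)\subseteq\M$ for all $p\in\M$.
\item For $3\leq\alpha<\omega_1$, $\M$ is closed under $\CLB{\alpha}$ if and only if $\M\models\ATR_0$. The same holds for $\CLBor$.
\end{enumerate}
\end{theorem}

\begin{proof}
Closure under a problem depends only on its Weihrauch degree. This gives (i), and also (ii), since solutions of $\CN$ are numbers. It gives (iii) because $\HYP(p)$ consists of the sets computable from jump hierarchies over $p$ along $p$-computable well-orders.

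For (iv), suppose $\M$ is closed under $\DJS$. Then it is closed under the jump. By Lemma~\ref{lem:recursion}, every arithmetical recursion along an order with no descending sequence in $\M$ has a solution in $\M$. So $\M\models\ATR_0$. Conversely, a model of $\ATR_0$ is closed under $\ATR_2$ and the jump, hence under $\DJS$ by Proposition~\ref{prop:atr2}.
\end{proof}

These four conditions are distinct. They are separated by the computable sets, by a model of $\WKL_0$ consisting of low sets, and by the hyperarithmetical sets \cite[Chapter VIII]{Simpson}. Hence the four degrees for partitions are strictly increasing. The same three models show that none of the three reversals in \cite{Barrett} can be proved with genuine gauges of the same class.

\subsection{Formalising the upper bound}

\begin{corollary}\label{cor:formal}
Over $\RCA_0$, the following are equivalent:
\begin{enumerate}
\item $\ATR_0$;
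\item there is a descending jump sequence over every set;
\item Cousin's lemma for Baire $n$ gauges, for any fixed $n\geq2$.
\end{enumerate}
Each of them implies Cousin's lemma for Borel gauges.
\end{corollary}

\begin{proof}
Statement (ii) provides Turing jumps, and so implies $\ACA_0$. For each $\Theta$, the constant $c$ in Lemma~\ref{lem:recursion} is standard, and every set in that proof is arithmetical in the given data. So the lemma is provable in $\ACA_0$, and (ii) implies (i). Conversely, $\ATR_0$ gives either a path through the tree of Lemma~\ref{lem:diagonal} or a hierarchy along its Kleene--Brouwer order, and either yields (ii). That (iii) implies (i) is proved in \cite{Barrett,BDG}.

Now assume (i) and (ii), and follow the proof of Theorem~\ref{thm:upper}. Evaluation maps exist and are unique \cite[\S V.3]{Simpson}. After one use of Lemma~\ref{lem:recursion}, every remaining step is an arithmetical definition, or a primitive recursion on numbers verified by arithmetical induction. In particular, a path through $T_k$ supplies all the tags as a single set, so no induction is needed to collect them. This proves the lemma for Borel gauges, and hence (iii).
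\end{proof}

\section{Conclusion}

We have determined the uniform strength of Cousin's lemma throughout the Baire hierarchy. Proposition~\ref{prop:zero}, Theorem~\ref{thm:one} and Corollaries~\ref{cor:two} and~\ref{cor:three} give the degrees for partitions. Together with Proposition~\ref{prop:atr2} and Theorems~\ref{thm:zeros} and~\ref{thm:ideals}, they prove Theorem~\ref{thm:main}. In summary,
\[\CLB{0}\ \ltW\ \CLB{1}\ \ltW\ \CLB{2}\ \ltW\ \CLB{3}\ \eqW\ \CLB{4}\ \eqW\ \cdots\ \eqW\ \CLBor.\]
Taking $p=\varnothing$ in Theorem~\ref{thm:lower3} gives a single computably coded Baire 3 gauge, every fine partition of which computes a fine partition for each computably coded Borel gauge. By Theorem~\ref{thm:basis}, no computably coded Baire 2 gauge has this property.

Our upper bound evaluates the gauge by recursion along its code, so it does not apply beyond the Borel functions.

\begin{question}
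What is the Weihrauch degree of Cousin's lemma when the sets $\{x:\delta(x)>q\}$ are given by analytic codes?
\end{question}

We have also treated partitions and zeros separately, each under a promise about the input. One can drop the promise, just as $\ATR_2$ drops the promise of well-foundedness.

\begin{question}
What is the Weihrauch degree of finding either a zero or a fine partition, given an arbitrary nonnegative Baire 2 function?
\end{question}

\end{document}
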